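\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\def\CC{\mathbb C}\def\DD{\mathbb D}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\lap{\mathcal L}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cE{\mathcal E}\def\cR{\mathcal R}
\def\db{\bar\partial}\def\eps{\varepsilon}

\title{Dyadic expansions of arbitrary Borel sums and the optimal rate of global rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Castillo, Costin and Costin constructed dyadic factorial expansions for Laplace transforms of decaying functions with one singularity. We remove all assumptions on the singularities. After a translation, every Borel sum has a single dyadic expansion, which converges in the whole sector of summability and is asymptotic to all orders. Conversely, a dyadic series converging normally in a sector of opening larger than $\pi$ represents a Borel sum.

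Absolute convergence in the whole sector can fail for every choice of coefficients. It is restored by refining the dyadic scale.

With $n$ terms our expansions have error $\exp(-cn/\log n)$, uniformly up to infinity. No rational functions of degree $n$ improve this order, even for the exponential integral. We find the sharp constant for best rational approximation in every subsector.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Classical factorial series}
We write $\DD_a=\{|p|<a\}$ and
\[
S_\theta=\{x\ne0:|\arg x|<\theta\},\qquad \Omega_{\theta,r}=\{x:|x|\ge r,\ |\arg x|\le\theta\}.
\]
A \emph{Borel sum} is a Laplace transform $f(x)=\lap F(x)=\int_0^\infty e^{-xp}F(p)\,dp$, where $F$ is analytic and exponentially bounded in some set $S_\delta\cup\DD_a$. Its asymptotic series at $+\infty$ is usually factorially divergent. By a theorem of Watson, Nevanlinna and N\"orlund (see \cite{No,DR}), for small $h>0$ it has a convergent expansion in the rational functions
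\begin{equation}\label{phi}
\phi_{m,h}(x)=\frac{h\,m!}{(hx)_{m+1}}=\frac{m!\,h^{-m}}{x(x+\frac1h)\cdots(x+\frac mh)}=\lap\big[(1-e^{-p/h})^m\big](x),\qquad m\ge0 .
\end{equation}
In general this expansion converges only in a half-plane, and only at a power-like rate.

\subsection{Dyadic expansions and their limitations}
Castillo, Costin and Costin \cite{CCC} showed how to do better by using infinitely many values of $h$ at once. Their \emph{dyadic series} are
\begin{equation}\label{series}
\sum_{k\ge0}\sum_{m\ge0}c_{m,k}\,\phi_{m,h_k}(x)
\end{equation}
with $h_k=2^kh_0$. (Their parameter $\beta$ is $1/h_0$; we rotate the plane so that it is positive.) Applications appear in \cite{CD,Ca}.

The main theorem of \cite[\S2.2]{CCC} gives convergence in a cut plane. It assumes that $F$ has exactly one singularity, an integrable branch point, that $F$ continues through both sides of the cut, and that $F=O(|p|^{-\alpha})$ with $\alpha>1$. In \cite[\S8]{CCC} functions with equally spaced, non-resonant, integrable singularities are reduced to infinite sums of translates of such elements, plus an additional term.

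Three limitations remain. First, the singularities must have a special structure. Second, keeping $K$ scales leaves a remainder bounded by a multiple of $2^{-K}/|x|$, so the truncations need not reproduce even the leading asymptotic coefficient of $f$. Third, convergence is geometric in each index separately, but no rate in the total number of terms is given.

\subsection{Overview of the paper}
We remove these limitations. In the following summary $f$ is a Borel sum in a sector $S_\Theta$, $\pi/2<\Theta\le\pi$, in the sense of Definition~\ref{class}.
\begin{itemize}
\item One dyadic series represents $f$ in all of $S_\Theta$. It is asymptotic to all orders, and converges absolutely and geometrically in a sector of opening larger than $\pi$. Finitely many dyadic series give absolute convergence in any prescribed subsector, and a slowly refined scale gives it in all of $S_\Theta$ (Theorem~\ref{main}).
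\item These expansions characterize Borel sums (Theorem~\ref{converse}).
\item In general no single dyadic series converges absolutely to $f$ in the whole sector (Theorem~\ref{nogo}).
\item On $\Omega_{\theta,r}$, rational functions of degree $n$ approximate $f$ with error at most
\[
\exp\Big(-\big(\pi(\Theta-\theta)+o(1)\big)\frac n{\log n}\Big),
\]
and the constant is sharp. For $e^xE_1(x)$ the exact constant is $2\pi(\pi-\theta)$ (Theorem~\ref{rate}).
\end{itemize}

The periodic Cauchy kernel used in \S\ref{sec2} is the one behind the dyadic identity of \cite{CCC}. We combine it with the $\db$ approach to Mittag-Leffler's theorem \cite[Ch.~1]{Ho}. In \S\ref{sec4} we use Newman's product \cite{Ne}, the Hermite--Walsh interpolation formula \cite{Wa} and the Cauchy--Heine integral \cite{Ba}. Upper bounds of the shape $\exp(-cn/\log n)$, with unspecified $c$, go back to Gonchar's work on endpoint singularities \cite{G1}. The doubling of the exponent for Cauchy transforms of positive, compactly supported measures is also due to Gonchar \cite{G2}; see \cite{Tr} for a survey.

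\subsection{When does a factorial series converge in a sector?}
The size of $\phi_{m,h}$ in a sector is governed by the size of $1-e^{-p}$ on rays. For $c\ge0$ and $\pi/2<\theta\le\pi$ put
\[
g_c(t)=|1-e^{-(c+i)t}|,\qquad \kappa(\theta)=\sup_{t\ge0}\,g_{\cot(\theta-\pi/2)}(t).
\]

\begin{Lemma}\label{kappa}
(a) If $g_c(t)>1$, $|\Im s|=t$ and $\Re s\le ct$, then $|1-e^{-s}|\ge g_c(t)$. The inequality is strict if $\Re s<ct$.

(b) The supremum defining $\kappa$ is attained in $(\pi/3,\pi]$, and $\kappa$ is an increasing homeomorphism of $(\pi/2,\pi]$ onto $(1,2]$.

(c) If $\pi/2<\theta<\theta'\le\pi$ and $|\arg x|\le\theta$, then
\begin{equation}\label{phibound}
|x\,\phi_{m,h}(x)|\le\frac{\kappa(\theta')^m}{\sin(\theta'-\theta)},\qquad
|x\,\phi_{m,h}(x)|\le\Big(\frac m{h|x|\sin\theta}\Big)^m .
\end{equation}
\end{Lemma}

\begin{proof}
With $\varrho=e^{-\Re s}$ we have $|1-e^{-s}|^2=1+\varrho(\varrho-2\cos t)$. Once this exceeds $1$ it increases with $\varrho$, which gives (a).

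We have $g_c(t)\le1+e^{-ct}$, with equality at $t=\pi$, and $g_c(t)>1$ forces $\cos t<\frac12$. So the supremum is attained in $(\pi/3,\pi]$ and lies in $(1,1+e^{-c\pi/3}]$. It is continuous in $c$, strictly monotone by (a), and equal to $2$ at $c=0$. This proves (b).

For (c), rotate the Laplace integral in \eqref{phi} to a ray in $|\arg p|\le\theta'-\pi/2$ on which $\Re(xp)\ge|xp|\sin(\theta'-\theta)$. On that ray $|1-e^{-p/h}|\le\kappa(\theta')$. The second bound follows from $|x+t|\ge|x|\sin\theta$ for $t\ge0$.
\end{proof}

Thus a factorial series with coefficients $O(R^{-m})$ converges uniformly on $\Omega_{\theta,r}$ if $\kappa(\theta)<R$. We shall split $F$ into periodic pieces whose radii $R$ are bounded away from $1$.

\section{Dyadic expansions without assumptions on the singularities}\label{sec2}

\subsection{Dyadic series for Borel sums}

\begin{Definition}\label{class}
Let $0<\delta\le\pi/2$ and $\Theta=\pi/2+\delta$. The class $\cB_\Theta$ consists of the functions $f=\lap F$ such that $F$ is analytic in $S_\delta\cup\DD_a$ for some $a>0$, and $F(p)=O(e^{\eps|p|})$ for every $\eps>0$ in every closed subsector of $S_\delta$. Rotating the path of integration continues $f$ to $S_\Theta$.
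\end{Definition}

Every Borel sum has a translate $f(x+x_0)$ in some $\cB_\Theta$, since translation multiplies $F$ by $e^{-x_0p}$. This includes the resurgent functions of \cite[\S8]{CCC} in any nonsingular direction. The functions in the main theorem of \cite{CCC} lie in $\cB_\pi$ after rescaling: in the variable $\beta p$ their cut is $\beta+(-\infty,0]$, with $\Re\beta\le0$.

We call \eqref{series} an \emph{$\ell$-fold dyadic series} if $h_k=2^{k/\ell}h_0$. It is then a sum of $\ell$ dyadic series with the same ray of poles. We define $\Theta_*\in(\pi/2,\Theta)$ by
\[
\kappa(\Theta_*)=\min_{\pi/2\le t\le\pi}g_{\cot\delta}(t).
\]
For $\Theta=\pi$ this reads $\kappa(\Theta_*)=\sqrt2$, and $\Theta_*$ is about $163^\circ$.

\begin{Theorem}\label{main}
Let $f\in\cB_\Theta$. In each of the cases (i)--(iii) below there are scales $h_k\uparrow\infty$, integers $n_0=0$ and $n_k\ge\sqrt{h_k/h_0}$ $(k\ge1)$, and coefficients $c_{m,k}$ such that
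\begin{equation}\label{expansion}
f(x)=\sum_{k\ge0}f_k(x),\qquad f_k(x)=\sum_{m\ge n_k}c_{m,k}\,\phi_{m,h_k}(x),\qquad\text{for all }x\in S_\Theta .
\end{equation}
Each series $f_k$ converges geometrically on compact subsets of $\CC\setminus(-\infty,0]$. On every $\Omega_{\vartheta,r}$ with $\vartheta<\Theta$,
\begin{equation}\label{levels}
\Big|f(x)-\sum_{k<K}f_k(x)\Big|\le\frac{e^{-n_K}}{|x|}\qquad\text{for all large }K,
\end{equation}
and the rational functions $f^{[M]}=\sum_{m<M}\sum_{k:\,n_k\le m}c_{m,k}\phi_{m,h_k}$ satisfy
\begin{equation}\label{asym}
f(x)-f^{[M]}(x)=O(x^{-M-1})\qquad(x\to\infty).
\end{equation}
Moreover, bounds of the form
\begin{equation}\label{geom}
|c_{m,k}\phi_{m,h_k}(x)|\le\frac{C\rho^m}{|x|},\qquad |f(x)-f^{[M]}(x)|\le\frac{C\rho^M}{|x|},\qquad\rho<1,
\end{equation}
hold for all $m,k,M$ on the following sets, with $C$ and $\rho$ depending on the set.
\begin{enumerate}
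\item[(i)] Given $\theta<\Theta_*$, the series can be chosen dyadic, with \eqref{geom} on $\Omega_{\theta,r}$ for every $r>0$.
\item[(ii)] Given $\theta<\Theta$, it can be chosen $\ell$-fold dyadic, $\ell=\ell(\theta,\Theta)$, with \eqref{geom} on $\Omega_{\theta,r}$ for every $r>0$.
\item[(iii)] It can be chosen with $h_{k+1}/h_k\to1$ and with \eqref{geom} on every compact subset of $S_\Theta$.
\end{enumerate}
\end{Theorem}

\begin{Note}\label{count}
In cases (i) and (ii) only $O(\log M)$ scales occur in $f^{[M]}$. Its degree and its number of terms are therefore $O(M\log M)$, so $n$ terms give an error $O(e^{-cn/\log n})$ on $\Omega_{\theta,r}$. In case (i) the error after $K$ scales is at most $\exp(-2^{K/2})/|x|$ for large $K$, in place of $O(2^{-K}/|x|)$.
\end{Note}

A series converges \emph{normally} on a set if the suprema of the moduli of its terms are summable.

\begin{Theorem}\label{converse}
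A function is a Borel sum if and only if one of its translates is the sum of a dyadic series converging normally on some $\Omega_{\theta,r}$ with $\theta>\pi/2$.

A function belongs to $\cB_\Theta$ if and only if, for all $\theta<\Theta$ and $r>0$, it is the sum of an $\ell$-fold dyadic series (for some $\ell$) converging normally on $\Omega_{\theta,r}$.
\end{Theorem}

\subsection{Proof of Theorem \ref{main}}
Put $c=\cot\delta$. The construction uses parameters $\eps_0>0$, $y\in(1,\pi]$ and a nondecreasing sequence of positive integers $\ell_j$. They are chosen in Step 4. Constants $C$ do not depend on $k$ or $m$.

\subsubsection*{Step 1. Extending $F$ to the plane}
Choose $0=T_1<T_2<\dots\to\infty$ so that, for $j\ge2$,
\[
|F(p)|\le e^{|p|/j}\qquad\text{if }|p|\ge T_j\text{ and }\Re p\ge\big(c+\tfrac{\eps_0}{2j}\big)|\Im p| .
\]
Let $\eta$ be continuous, with $\eta(0)=0$ and slope $\eps_0/j$ on $[T_j,T_{j+1}]$. Put $\xi(t)=ct+\eta(t)$. Then $\xi$ is increasing, and $\xi(t)/t$ decreases from $c+\eps_0$ to $c$. Define
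\[
V=\{\Re p>\xi(|\Im p|)\},\qquad V'=\{\Re p\ge c|\Im p|+\tfrac12\eta(|\Im p|)\}.
\]
Since $\eta(t)\ge\eps_0t/j$ for $t\le T_{j+1}$, we have $\log^+|F(p)|=o(|p|)$ on $V'$.

The closed set $V'\cup\overline\DD_{3a/4}$ lies in the domain of $F$, and its complement is at positive distance from $V\cup\DD_{a/2}$. So there is a smooth cutoff $\chi$ with bounded gradient, supported in the first set and equal to $1$ on the second. Then $G_0=\chi F$ is smooth on $\CC$, equals $F$ on $V\cup\DD_{a/2}$, and satisfies
\[
|G_0(p)|+|\db G_0(p)|\le e^{\omega(|p|)}
\]
for some nondecreasing $\omega\ge1$ with $\omega(t)=o(t)$. Fix $h_0>0$ so small that
\begin{equation}\label{h0}
\{|\Im p|\le\pi h_0,\ -3h_0\le\Re p\le\xi(\pi h_0)\}\subset\DD_{a/2}.
\end{equation}

\subsubsection*{Step 2. The scales}
For $T\ge h_0$ let
\[
\nu(T)=\sup_{t\ge h_0}\ \omega(t)\min\{T/t,\sqrt{T/t}\},
\]
and let $\nu(T)=\nu(h_0)$ for $T<h_0$. Then $\nu\ge\omega$. On $[h_0,\infty)$ the quotient $\nu(T)/\sqrt T$ is nondecreasing, and $\nu(T)/T$ decreases to $0$.

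Divide each octave $[2^jh_0,2^{j+1}h_0]$, $j\ge0$, into $\ell_j$ parts of equal ratio. Let $h_0<h_1<\cdots$ be the division points. We require
\begin{equation}\label{ellj}
\ell_j\le\ell_0+\Big(\log^+\frac{2^jh_0}{\nu(2^jh_0)}\Big)^{1/2}.
\end{equation}
This allows a constant sequence, and also a sequence tending to infinity.

Put $n_0=0$ and $n_k=\lceil\nu(h_k)\rceil$ for $k\ge1$. Then $n_k\ge\sqrt{h_k/h_0}$ for $k\ge1$. By \eqref{ellj}, the number of $k$ with $n_k\le m$ is $O(\log^{3/2}m)$.

With a constant $C_1$ to be fixed in Step 3, let
\[
A_k=e^{C_1(n_1+\dots+n_{k+1})},\qquad\lambda_k=n_k^{-1}\log A_k\quad(k\ge1).
\]
Suppose $h_k$ lies in the $j$th octave. Since $\nu(T)/\sqrt T$ is nondecreasing and $n_{k+1}\le2n_k$, summing over octaves gives $\lambda_k\le C\ell_j$. Hence \eqref{ellj} implies
\begin{equation}\label{small}
e^{2\lambda_k}\,n_k/h_k\longrightarrow0 .
\end{equation}

\subsubsection*{Step 3. Removing the singularities one strip at a time}
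Let
\[
w_k(p)=1-e^{-p/h_k},\qquad\Sigma_k=\{|\Im p|<yh_k\},\qquad\Sigma_{-1}=\DD_{a/2}.
\]
Let $\chi_k(p)=\psi(\Re p/h_k)$, where $\psi$ is smooth, $\psi=0$ on $(-\infty,-3]$ and $\psi=1$ on $[-2,\infty)$. We construct continuous functions $G_k$ on $\CC$, with $\db G_k$ locally bounded, such that
\begin{equation}\label{ind}
G_k\text{ is analytic in }V\cup\Sigma_{k-1},\qquad G_k(p)=O(p^{n_k})\quad(p\to0).
\end{equation}
This holds for $k=0$. Given $G_k$, put
\begin{equation}\label{Pk}
u_k=\mathbf 1_{\Sigma_k}\,\db(\chi_kG_k),\qquad
P_k(p)=\frac1{\pi h_k}\int_\CC\frac{u_k(s)\,dA(s)}{1-e^{(s-p)/h_k}}
=\frac1{\pi h_k}\int_\CC\frac{u_k(s)\,e^{-s/h_k}}{w_k(p)-w_k(s)}\,dA(s),
\end{equation}
where $dA$ is area measure. By \eqref{ind} and \eqref{h0}, every point $s$ of the support of $u_k$ satisfies $|\Im s|\le yh_k$ and $-3h_k\le\Re s\le\xi(|\Im s|)$, and also
\begin{equation}\label{supp}
\Re s\le-2h_k,\qquad\text{or}\qquad k\ge1\ \text{ and }\ |\Im s|\ge yh_{k-1}.
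\end{equation}

As a function of $p$, the kernel $1/[h_k(1-e^{(s-p)/h_k})]$ has simple poles of residue $1$ on $s+2\pi ih_k\ZZ$. Its modulus is at most $C/h_k+C/\mathrm{dist}(p,s+2\pi ih_k\ZZ)$. Therefore $P_k$ is continuous, and
\[
\db P_k=\sum_{n\in\ZZ}u_k(\,\cdot+2\pi inh_k),\qquad\|P_k\|_\infty\le Ch_k\|u_k\|_\infty .
\]
Since $y\le\pi$, the translates with $n\ne0$ have disjoint supports, up to null sets, and vanish on $\Sigma_k$. Translating a point of the support of $u_k$ in this way keeps its real part and does not decrease $|\Im s|$. As $\xi$ is increasing, all translates also vanish on $V$. By Weyl's lemma,
\[
H_k=\chi_kG_k-P_k\quad\text{is analytic in }V\cup\Sigma_k .
\]

The map $w\mapsto-h_k\log(1-w)$ sends $|w|\le\frac12$ into $\DD_{h_k}\subset\Sigma_k$. So near $0$ we can expand $H_k$ in powers of $w_k$. Let $Q_k$ be the sum of the terms of degree less than $n_{k+1}$, and define
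\[
F_k=P_k+Q_k,\qquad G_{k+1}=H_k-Q_k=\chi_kG_k-F_k .
\]
Then \eqref{ind} holds for $k+1$. Near $0$ and on $[0,\infty)$ we have $F_k=G_k-G_{k+1}$. Hence $F_k=O(p^{n_k})$, and on these sets
\begin{equation}\label{tele}
F=F_0+\dots+F_{k-1}+G_k .
\end{equation}

To estimate these functions, let $N_k$ be the essential supremum of $(|G_k|+|\db G_k|)e^{-\nu(|p|)}$ over $\Re p\ge-3h_k$. Then $N_0\le1$. The support of $u_k$ lies in $|s|\le Ch_k$, where $\nu(|s|)\le Cn_{k+1}$. Also $h_k\le C^{n_{k+1}}$. It follows that
\[
\|u_k\|_\infty+\|P_k\|_\infty+\sup_{\DD_{h_k}}|H_k|\le C^{n_{k+1}}N_k .
\]
On $\Re p\ge-3h_{k+1}$ we have $|w_k|\le1+e^6$. Cauchy's estimates on $|w|=\frac12$ give $|Q_k|\le C^{n_{k+1}}N_k$ there. Since $\chi_kG_k$ vanishes for $\Re p<-3h_k$, we get $N_{k+1}\le C^{n_{k+1}}N_k$. Thus, for a suitable $C_1$,
\begin{equation}\label{Gk}
|G_k(p)|\le A_ke^{\nu(|p|)},\qquad|F_k(p)|\le A_k\qquad(\Re p\ge-3h_k).
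\end{equation}

Let $R_k$ be the smaller of $2$ and the minimum of $|w_k|$ on the support of $u_k$. By \eqref{Pk}, $F_k$ is an analytic function of $w_k$ in $|w_k|<R_k$. It is bounded there by $A_k$, because $|w_k(p)|<2$ implies $\Re p>-3h_k$. Therefore
\begin{equation}\label{coef}
F_k=\sum_{m\ge n_k}c_{m,k}\,w_k^m,\qquad|c_{m,k}|\le A_kR_k^{-m}.
\end{equation}

\subsubsection*{Step 4. The radii}
The first alternative in \eqref{supp} gives $|w_k(s)|\ge e^2-1>2$. In particular $R_0=2$. In the second alternative $\Re s\le c_k|\Im s|$, where $c_k=\xi(yh_{k-1})/(yh_{k-1})$. Note that $c_k\le c+\eps_0$ and $c_k\to c$. By Lemma~\ref{kappa}(a),
\begin{equation}\label{radius}
R_k\ge\min\{g_{c_k}(t):\ yh_{k-1}/h_k\le t\le y\}
\end{equation}
whenever the right side exceeds $1$. We now choose the parameters, assuming as we may that $\theta>\pi/2$.

In case (i) take $y=\pi$ and $\ell_j=1$. For small $\eps_0$, \eqref{radius} and the definition of $\Theta_*$ give $\inf_kR_k>\kappa(\theta)$.

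In case (ii) let $y\in(\pi/3,\pi]$ be a point where $g_c$ attains its maximum $\kappa(\Theta)$, and take $\ell_j=\ell$. For large $\ell$ and small $\eps_0$ we again have $\inf_kR_k>\kappa(\theta)$.

In case (iii) take $y$, $\eps_0$ and $\ell_0=\ell$ as in case (ii), for any one $\theta\in(\pi/2,\Theta)$. Let $\ell_j\to\infty$ subject to \eqref{ellj}. Then $R_k>1$ for all $k$, and $\liminf R_k\ge\kappa(\Theta)$.

\subsubsection*{Step 5. Convergence in the whole sector}
For fixed $h$, Stirling's formula gives $\phi_{m,h}(x)=O(m^C)$ on compact subsets of the cut plane. Since $R_k>1$, each series $f_k$ converges geometrically there. For $x>0$, \eqref{coef} gives $f_k=\lap F_k$, and \eqref{tele} gives
\begin{equation}\label{rem}
f-\sum_{j<k}f_j=\lap G_k .
\end{equation}

Fix $\vartheta<\Theta$ and $r>0$. There are $\delta'<\delta$ and $b>0$ with the following property: for each $x\in\Omega_{\vartheta,r}$, some ray in $S_{\delta'}$ satisfies $\Re(xp)\ge b|xp|$. Since $\xi(t)/t\to\cot\delta$, we have $S_{\delta'}\subset V\cup\Sigma_{k-1}$ for large $k$. For such $k$, rotating the path of integration extends \eqref{rem} to $\Omega_{\vartheta,r}$.

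On $\DD_{h_{k-1}}$ we use \eqref{ind}, \eqref{Gk} and the Schwarz lemma. Outside this disk we use $\nu(|p|)\le n_k|p|/h_{k-1}$. Together they give
\[
|G_k(p)|\le A_k\Big(\frac{e|p|}{h_{k-1}}\Big)^{n_k}e^{n_k|p|/h_{k-1}}\qquad(p\in S_{\delta'}).
\]
For large $k$ we have $n_k/h_{k-1}\le br/2$, and so
\[
|\lap G_k(x)|\le A_k\Big(\frac e{h_{k-1}}\Big)^{n_k}n_k!\,\Big(\frac2{b|x|}\Big)^{n_k+1}\le\frac C{|x|}\Big(\frac{Ce^{\lambda_k}n_k}{h_k}\Big)^{n_k}.
\]
By \eqref{small} this proves \eqref{levels}, and hence \eqref{expansion}.

The function $f-f^{[M]}$ is the Laplace transform of $F-\sum_{m<M}\sum_{k:\,n_k\le m}c_{m,k}w_k^m$. This function satisfies the same hypotheses as $F$. It is $O(p^M)$ at $0$, as we see from \eqref{tele} with $n_k\ge M$. Watson's lemma gives \eqref{asym}.

\subsubsection*{Step 6. Absolute convergence}
Suppose that $R_k\ge R>\kappa(\theta)$ for all $k\ge k_0$. Choose $\theta'>\theta$ and $\eps>0$ with $\rho:=e^\eps\kappa(\theta')/R<1$. Let $x\in\Omega_{\theta,r}$ and $k\ge k_0$. By \eqref{coef} and the first bound in \eqref{phibound},
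\[
|x\,c_{m,k}\phi_{m,h_k}(x)|\le CA_ke^{-\eps m}\rho^m .
\]
This is $O(\rho^m)$ for each fixed $k$. It is also $O(\rho^m)$, uniformly in $k$, when $m\ge\lambda_kn_k/\eps$.

In the remaining range $n_k\le m<\lambda_kn_k/\eps$ we have $A_k\le e^{\lambda_km}$. The second bound in \eqref{phibound} then gives
\[
|x\,c_{m,k}\phi_{m,h_k}(x)|\le\Big(\frac{\lambda_ke^{\lambda_k}n_k}{\eps\,h_k\,r\sin\theta}\Big)^m .
\]
By \eqref{small} this is at most $\rho^m$ for large $k$.

In cases (i) and (ii) we can take $k_0=0$, and the first bound in \eqref{geom} follows. In case (iii) a compact subset of $S_\Theta$ lies in some $\Omega_{\theta,r}$ with $\theta<\Theta$. The argument applies with a suitable $k_0$, and the finitely many series $f_k$ with $k<k_0$ converge geometrically on the compact set by Step 5.

Finally, each $m$ occurs with $O(\log^{3/2}m)$ values of $k$. So the double series converges absolutely and can be rearranged. Increasing $\rho$ slightly gives the second bound in \eqref{geom}. \qed

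\begin{Note}
For $m\ge n_{k+1}$, formula \eqref{Pk} gives
\[
c_{m,k}=-\frac1{\pi h_k}\int_\CC\frac{u_k(s)\,e^{-s/h_k}}{(1-e^{-s/h_k})^{m+1}}\,dA(s).
\]
This is the counterpart of the coefficient formula of \cite{CCC}, with $u_k$ in place of the branch jump. The price of generality is that $u_k$ is defined recursively from the values of $F$.
\end{Note}

\subsection{Proof of Theorem \ref{converse}}
The direct implications follow from Theorem~\ref{main}(i) and (ii).

For the converse, let $\theta>\pi/2$, and suppose that $\sum|c_{m,k}|\,\|\phi_{m,h_k}\|<\infty$, where $\|\cdot\|$ is the supremum norm on $\Omega_{\theta,r}$. We show that $F=\sum c_{m,k}(1-e^{-p/h_k})^m$ converges in a sector and in a disk.

Let $|\arg p|\le\delta'<\theta-\pi/2$. Laplace inversion along the boundary of $\Omega_{\theta,r}$ gives, with $C$ independent of $m$ and $h$,
\[
|1-e^{-p/h}|^m=\Big|\frac1{2\pi i}\int_{\partial\Omega_{\theta,r}}e^{xp}\phi_{m,h}(x)\,dx\Big|\le C\big(e^{r|p|}+|p|^{-1}\big)\|\phi_{m,h}\| .
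\]

Next let $|p|\le a:=h_0\log\frac32$ and $h\ge h_0$. Then $|1-e^{-p/h}|\le t:=e^{a/h}-1$, and $t\le\min\{\frac12,2a/h\}$. The binomial series gives
\[
\frac{t^m}{r\,\phi_{m,h}(r)}=\frac{(hr+1)_m}{m!}\,t^m\le(1-t)^{-hr-1}\le C .
\]

So $F$ is analytic in $S_{\delta'}\cup\DD_a$, and $F=O(e^{r|p|})$ in the sector. By dominated convergence, $\lap F$ equals the sum of the series for $x>r$. This proves the first assertion. The second follows on letting $\theta\uparrow\Theta$ and $r\downarrow0$, since $f$ determines $F$. \qed

\section{Can one dyadic series converge absolutely in the whole sector?}

For the function elements of \cite{CCC}, absolute convergence is obtained there in the entire cut plane. It is natural to expect the same for every $f\in\cB_\pi$. This is false, so the refinement of the scale in Theorem~\ref{main}(iii) cannot be omitted.

\begin{Theorem}\label{nogo}
Let $f$ be analytic in $\CC\setminus(-\infty,0]$, with $f(x)-(x+1)^{-2}$ bounded for $|x+1|<\frac12$. Then no dyadic series, whatever its $h_0>0$, converges absolutely to $f$ at every point of the cut plane.
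\end{Theorem}

An example in $\cB_\pi$ is $e^xE_1(x)+(x+1)^{-2}=\lap[(1+p)^{-1}+pe^{-p}]$.

\begin{proof}
Suppose such a series exists. If $\Re x'\le\Re x$ and $|x'|\le|x|$, then $|x'+t|\le|x+t|$ for $t\ge0$, so $|\phi_{m,h}(x)|\le|\phi_{m,h}(x')|$. Each point of the cut plane has a neighborhood dominated in this way by one point $x'$ of the cut plane. Hence the series converges normally on compact sets.

Fix a small $\eta>0$. Let $\|\cdot\|$ be the supremum norm on $\{|x|\le2,\ |\Im x|\ge\eta/10\}$. Let $\mathcal Q$ be the rectangle $|\Re x+1|\le\frac1{10}$, $|\Im x|\le\eta$. For $H=2^Kh_0$ put
\[
\psi_H(x)=\sin(\pi Hx)\,e^{-H(x+1)^2/\eta},\qquad\Lambda_H(g)=\int g(x)\psi_H(x)\,dx ,
\]
where the integral is over the two horizontal sides of $\partial\mathcal Q$, positively oriented. On those sides $|\psi_H|\le e^{(\pi+1)\eta H}$. On the vertical sides the Gaussian factor is at most $e^{\eta H-H/(100\eta)}$ in modulus.

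We claim that there are $C,\gamma>0$ such that every $g=\phi_{m,h}$ with $h=2^kh_0$ satisfies
\begin{equation}\label{claim}
|\Lambda_H(g)|\le Ce^{-\gamma H}\|g\| .
\end{equation}

\emph{Case 1: $h\le H$ or $m\le h/2$.} We show that $g(x)\sin\pi Hx$ is analytic in $\mathcal Q$ and bounded there by $e^{\pi\eta H}\|g\|$.

If $h\le H$, the poles of $g$ cancel factors of the product for $\sin\pi Hx$. The modulus of each remaining factor increases with $|\Im x|$, so the maximum is attained on the horizontal sides.

If $m\le h/2$, note that $|x+t|\ge0.4\ge|-\frac14+i\eta+t|$ for $x\in\mathcal Q$ and $0\le t\le\frac12$. Hence $|g|\le\|g\|$ in $\mathcal Q$.

In both situations Cauchy's theorem moves the integral to the vertical sides, and \eqref{claim} follows for small $\eta$.

\emph{Case 2: $h\ge2H$ and $\mu:=m/h>\frac12$.} Let $x=-u\pm i\eta$, with $0.9\le u\le1.1$. Let $x'=-v+i\eta/10$, with $v\in[\frac14,1.1]$ to be chosen. The function $t\mapsto\log|(x+t)/(x'+t)|$ has supremum norm and total variation on $[0,\infty)$ bounded in terms of $\eta$. Comparing a sum with an integral gives
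\[
|g(x)|\le Ce^{-hI}|g(x')|,\qquad I=\int_0^\mu\log\Big|\frac{x+t}{x'+t}\Big|\,dt .
\]
If $\mu\ge\frac32$, take $v=u$. The integrand is positive, and
\[
I\ge\frac12\int_{-0.4}^{0.4}\log\frac{t^2+\eta^2}{t^2+\eta^2/100}\,dt=0.9\,\pi\eta-O(\eta^2).
\]
If $\frac12<\mu<\frac32$, take $v=\mu/2$. Then $I\ge U(u)-U(\mu/2)-O(\eta)$, where $U(u)=\int_0^\mu\log|t-u|\,dt$. Now $U'(u)=\log(u/|\mu-u|)>0$ for $u>\mu/2$, and $u\ge\mu/2+0.15$. So $U(u)-U(\mu/2)$ is bounded below by a positive absolute constant.

In both situations $I\ge\frac52\eta$ if $\eta$ is small. Therefore $|g(x)|\le Ce^{-5\eta H}\|g\|$. Since $5>\pi+1$, \eqref{claim} follows.

Summing \eqref{claim} over the series gives $\Lambda_H(f)\to0$ as $K\to\infty$. On the other hand, the residue theorem gives
\[
\Lambda_H\big((x+1)^{-2}\big)=2\pi^2iH\cos\pi H+o(1).
\]
The bounded part of $f$ contributes $O(1)$: move the horizontal sides to the real axis, where $|\psi_H|\le1$. Hence $\cos(\pi2^Kh_0)\to0$. This contradicts the identity $\cos2t=2\cos^2t-1$.
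\end{proof}

\section{The optimal rate of global rational approximation}\label{sec4}

\subsection{The sharp constants}
Fix $0<\theta<\Theta$ and $r>0$. Let $\cE_n(f)$ be the distance, in the supremum norm on $\Omega_{\theta,r}$, from $f$ to the rational functions of degree at most $n$. Their poles are unrestricted.

\begin{Theorem}\label{rate}
(i) Every $f\in\cB_\Theta$ satisfies
\begin{equation}\label{sharp}
\limsup_{n\to\infty}\frac{\log n}n\log\cE_n(f)\le-\pi(\Theta-\theta).
\end{equation}

(ii) Equality holds for some $f\in\cB_\Theta$ with $F$ bounded in $S_\delta\cup\DD_1$.

(iii) For $f(x)=e^xE_1(x)=\int_0^\infty\frac{e^{-t}}{x+t}\,dt$, which belongs to $\cB_\pi$,
\[
\lim_{n\to\infty}\frac{\log n}n\log\cE_n(f)=-2\pi(\pi-\theta).
\]
\end{Theorem}

\begin{Note}
Convergence that is uniform up to infinity and geometric in the degree is therefore impossible, even for the exponential integral. The order $n/\log n$ in Note~\ref{count} is optimal. We do not claim that the truncated dyadic series attain the constant in \eqref{sharp}, or that $\Theta_*$ is the largest possible angle in Theorem~\ref{main}(i).
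\end{Note}

The proof uses two lemmas, which are proved in the Appendix.

\begin{Lemma}\label{upper}
Let $\max\{\theta,\pi/2\}<\theta_1<\pi$ and $\alpha,\eps>0$. For all large $d$ there is a real rational function $B$ of degree $d\log d+O(d)$, with $B(\infty)=0$, positive finite zeros and poles in $(-\infty,0]$, such that
\[
|B(x)/B(t)|\le e^{-\pi d(\theta_1-\theta-\eps)+\alpha|t|}\qquad(x\in\Omega_{\theta,r},\ \theta_1\le|\arg t|\le\pi).
\]
\end{Lemma}

\begin{Lemma}\label{lower}
Let $0<\theta_0<\theta$. For large $d$ put $L=d/\log d$ and
\[
\Delta_L=\{0\}\cup\{|x|\le L,\ |\arg(-x)|\le\pi-\Theta\}.
\]
There are a function $b_d$, analytic and bounded by $1$ on the complement of $\Delta_L$ in the Riemann sphere, and a Jordan curve $\cC$ of length $O(L)$, lying with its interior in $\Omega_{\theta,r}$, with these properties. Inside $\cC$ the function $b_d$ has $J\sim d\log d$ zeros, all simple and positive, and
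\[
\min_\cC|b_d|\ge e^{-\pi d(\Theta-\theta_0)-O(1)}.
\]
\end{Lemma}

\subsection{Proof of Theorem \ref{rate}(i)}
Replace $f(x)$ by $f(x+x_0)$ with $x_0>0$ small. This halves $r$ and increases $\theta$ by an arbitrarily small amount. We may therefore assume that $F$ decays exponentially in closed subsectors of $S_\delta$.

Fix $\theta_1$ with $\max\{\theta,\pi/2\}<\theta_1<\Theta$, and let $\Gamma=\partial S_{\theta_1}$, positively oriented. Then $f$ is analytic on $\overline{S_{\theta_1}}$ and is $O(1/x)$ there. The entire function
\[
f_*(x)=\int_0^{-a/2}e^{-xp}F(p)\,dp
\]
is $O(1/x)$ outside $S_{\theta_1}$. Cauchy's theorem gives
\[
f(x)=\frac1{2\pi i}\int_\Gamma\frac{g(t)}{t-x}\,dt\quad(x\in S_{\theta_1}),\qquad g=f-f_* .
\]

Let $\arg t=\theta_1$ and $\theta_1-\pi/2<\delta_1<\delta$. Then $g(t)$ is the integral of $e^{-tp}F(p)$ along the arc $|p|=a/2$, $-\pi\le\arg p\le-\delta_1$, followed by the ray $\arg p=-\delta_1$. On this path $|p|\ge a/2$ and
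\[
\arg(tp)\in[\theta_1-\pi,\ \theta_1-\delta_1]\subset(-\pi/2,\pi/2).
\]
The other half of $\Gamma$ is symmetric. Hence $|g(t)|\le Ce^{-2\alpha|t|}$ on $\Gamma$ for some $\alpha>0$.

With $B$ from Lemma~\ref{upper}, define
\[
\cR(x)=\frac1{2\pi i}\int_\Gamma\Big(1-\frac{B(x)}{B(t)}\Big)\frac{g(t)}{t-x}\,dt .
\]
The first factor vanishes at $x=t$, so $\cR$ is rational, of degree at most $\deg B=d\log d+O(d)$. Since $\Omega_{\theta,r}$ is at positive distance from $\Gamma$, on that set
\[
|f(x)-\cR(x)|\le C\int_\Gamma|B(x)/B(t)|\,|g(t)|\,|dt|\le Ce^{-\pi d(\theta_1-\theta-\eps)} .
\]
Given $n$, we can choose $d\sim n/\log n$ with $\deg B\le n$. Letting $\eps\to0$ and $\theta_1\to\Theta$ proves \eqref{sharp}. \qed

\subsection{Proof of Theorem \ref{rate}(ii)}
The function $b_d-b_d(\infty)$ is the Laplace transform of
\[
\frac1{2\pi i}\oint\big(b_d(x)-b_d(\infty)\big)e^{xp}\,dx ,
\]
where the contour surrounds $\Delta_L$. Shrinking the contour bounds this entire function by $2L\max_{x\in\Delta_L}|e^{xp}|$. This is at most $2L$ in $S_\delta$ and at most $2Le^L$ in $\DD_1$.

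Apply Lemma~\ref{lower} with $\theta_0=\theta_{0,i}\uparrow\theta$ and with a rapidly increasing sequence $d=d_i$. Write $b_i,L_i,J_i,\cC_i$ for the resulting objects, and put
\[
f=\sum_{i\ge1}e^{-2L_i}\big(b_i-b_i(\infty)\big),\qquad\mu_i=e^{-2L_i}\min_{\cC_i}|b_i| .
\]
Then $f\in\cB_\Theta$, with $F$ bounded in $S_\delta\cup\DD_1$. Choosing the $d_i$ successively, we arrange the following.
\begin{enumerate}
\item $J_i\sim d_i\log d_i$ and $\mu_i\ge e^{-\pi d_i(\Theta-\theta+o(1))}$.
\item The terms of $f$ after the $i$th contribute at most $\mu_i/4$ on $\Omega_{\theta,r}$.
\item The sum of the terms before the $i$th is within $\mu_i/4$, on $\Omega_{\theta,r}$, of a rational function of degree at most $d_i\sqrt{\log d_i}$.
\end{enumerate}
Condition (3) can be met because that sum does not depend on $d_i$ and is analytic near the compact set $\Omega_{\theta,r}\cup\{\infty\}$. Such a function has rational approximants of degree $n$ with error $O(\varrho^n)$ for some $\varrho<1$ \cite{Wa}.

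Let $n_i=J_i-1-\lceil d_i\sqrt{\log d_i}\rceil$, and suppose that $\cE_{n_i}(f)<\mu_i/2$. Then some rational function of degree less than $J_i$ differs from $e^{-2L_i}b_i$ by less than $\mu_i$ on $\Omega_{\theta,r}$. By Rouch\'e's theorem it has $J_i$ zeros inside $\cC_i$, which is impossible. So $\cE_{n_i}(f)\ge\mu_i/2$. Since $d_i\sim n_i/\log n_i$, equality holds in \eqref{sharp}. \qed

\subsection{Proof of Theorem \ref{rate}(iii)}
\emph{Upper bound.} We use a multipoint Pad\'e approximant, as in \cite{G2}. Take $B=P/Q$ from Lemma~\ref{upper} with $\alpha=\frac14$, so that $D:=\deg Q>\deg P$. Let $d\sigma=e^{-t}P(-t)^{-2}dt$ on $[0,\infty)$. Let $Y$ be a real polynomial of degree $D$ such that $Y(-t)$ is orthogonal in $L^2(\sigma)$ to all polynomials of lower degree. Its zeros are negative. Put
\[
I(x)=\int\frac{Y(-t)}{x+t}\,d\sigma,\qquad\cR=f-\frac{P^2I}Y .
\]
By orthogonality, every polynomial $Z$ of degree at most $D$ satisfies
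\begin{equation}\label{orth}
Z(x)I(x)=\int\frac{Y(-t)Z(-t)}{x+t}\,d\sigma .
\end{equation}
The function
\[
Y(x)\cR(x)=\int\frac{Y(x)P(-t)^2-P(x)^2Y(-t)}{x+t}\,d\sigma
\]
is a polynomial. By \eqref{orth} with $Z=Y$, $\cR(x)\to0$ as $x\to+\infty$. So $\cR$ is rational of degree at most $D$.

Fix $x\in\Omega_{\theta,r}$ and write $\|Z\|^2=\int Z(-t)^2|x+t|^{-1}d\sigma$. Since $\arg(x+t)$ lies between $0$ and $\arg x$, \eqref{orth} gives
\[
|Y(x)I(x)|\ge\cos(\theta/2)\|Y\|^2,\qquad|Q(x)I(x)|\le\|Y\|\,\|Q\| .
\]
Therefore
\[
|f(x)-\cR(x)|=\frac{|P(x)I(x)|^2}{|Y(x)I(x)|}\le\frac1{\cos(\theta/2)}\int_0^\infty\Big|\frac{B(x)}{B(-t)}\Big|^2\frac{e^{-t}dt}{|x+t|}\le Ce^{-2\pi d(\theta_1-\theta-\eps)} .
\]
Take $d\sim n/\log n$, and then let $\eps\to0$ and $\theta_1\to\pi$.

\emph{Lower bound.} Apply Lemma~\ref{lower} with $\Theta=\pi$ and $d=(2+\eps)n/\log n$. Then $\Delta_L=[-L,0]$, and $J\ge2n+2$ for large $n$. Let $x_1,\dots,x_J$ be the zeros of $b_d$ inside $\cC$. Suppose $P/Q$ has degree at most $n$ and $|f-P/Q|\le\cE$ on $\Omega_{\theta,r}$. Put
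\[
v(x)=\frac{Q(x)\overline{Q(\bar x)}}{(x-x_1)\cdots(x-x_J)} .
\]
Both $v$ and $vP/Q$ are analytic outside $\cC$ and are $O(x^{-2})$ at infinity. Hence
\[
\oint_\cC(f-P/Q)\,v\,dx=\oint_\cC fv\,dx=-2\pi i\int_0^\infty e^{-t}v(-t)\,dt .
\]
Since $v(-t)$ does not change sign,
\[
e^{-L}\int_0^L|v(-t)|\,dt\le CL\,\cE\max_\cC|v| .
\]
The function $vb_d$ is analytic off $[-L,0]$, vanishes at infinity, and is bounded by $|v|$. Cauchy's formula around $[-L,0]$ gives
\[
\max_\cC|v|\cdot\min_\cC|b_d|\le C\int_0^L|v(-t)|\,dt .
\]
Combining the last two inequalities and using $L=o(d)$, we get $\cE\ge e^{-\pi d(\pi-\theta_0)-o(d)}$. Let $\eps\to0$ and $\theta_0\to\theta$. \qed

\section{Appendix}

\subsection{Newman's product}
For an interval $I\subset\RR$ and $d\ge1$ put
\[
\Pi_{d,I}(x)=\prod_{j\in\ZZ,\ j/d\in I}\frac{x-e^{j/d}}{x+e^{j/d}} .
\]
For $x=e^{v+i\varphi}$ we have
\[
\log|\Pi_{d,I}(x)|=\sum_jU(v-j/d,\varphi),\qquad U(v,\varphi)=\frac12\log\frac{\cosh v-\cos\varphi}{\cosh v+\cos\varphi}.
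\]
The function $U$ increases with $|\varphi|\in[0,\pi]$ and vanishes at $\varphi=\pi/2$. For fixed $\varphi$ it has constant sign, its modulus decreases with $|v|$, and $|U|\le Ce^{-|v|}$ for $|v|\ge1$. For $0<\varphi<\pi$ we have $\int_\RR\partial_\varphi U\,dv=\pi$, so $\int_\RR U\,dv=\pi(\varphi-\pi/2)$.

Comparing the sum with an integral gives the following facts. In (N2) and (N3), $\varphi\in(0,\pi)$ is fixed and $O(1)$ depends only on $\varphi$.
\begin{enumerate}
\item[(N1)] $|\Pi_{d,I}|$ increases with $|\varphi|$ and equals $1$ on the imaginary axis.
\item[(N2)] Up to $O(1)$, $\log|\Pi_{d,I}|$ lies between $0$ and $\pi d(\varphi-\pi/2)$.
\item[(N3)] If $T\ge1$ and $[v-T,v+T]\subset I$, then $\log|\Pi_{d,I}|=\pi d(\varphi-\pi/2)+O(de^{-T})+O(1)$.
\item[(N4)] If $\mathrm{dist}(v,I)\ge T\ge1$, then $\log|\Pi_{d,I}|=O(de^{-T})$, uniformly in $\varphi$.
\end{enumerate}

\subsection{Proof of Lemma \ref{upper}}
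Let $\eps$ be small, and put $T=10/\eps$, $\Lambda=Td$ and $N=\lceil\eps d\rceil$. Define
\[
B=\Pi_{d,I}\,W^N,\qquad I=[\log r-2T,\ \log\Lambda+2T],\qquad W(x)=\frac{1-r/x}{1+x/\Lambda}.
\]
The degree, zeros and poles of $B$ are as stated. Below, $d$ is large in terms of $\eps$, and the constants in $O(\eps d)$ do not depend on $\eps$.

On $\Omega_{\theta,r}$ we have $|W(x)|\le C\min\{1,\Lambda/|x|\}$. If $|x|\le\Lambda e^T$, then (N1) and (N3) give
\begin{equation}\label{Bup}
\log|B(x)|\le\pi d(\theta-\pi/2)+O(\eps d).
\end{equation}
If $|x|>\Lambda e^T$, then (N1) and (N2) give $\log|B(x)|\le\frac12\pi^2d-10d+O(\eps d)$. Since $10>\pi^2$, this also implies \eqref{Bup}.

For $|\arg t|\ge\theta_1$ we have $|\Pi_{d,I}(t)|\ge1$ and
\[
|W(t)|\ge\frac{\max\{1,r/|t|\}}{1+|t|/\Lambda}.
\]
We claim that
\begin{equation}\label{Blow}
\log|B(t)|\ge\pi d(\theta_1-\pi/2)-O(\eps d)-\alpha|t| .
\end{equation}
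For $re^{-T}\le|t|\le\Lambda$ this follows from (N1) and (N3). For $|t|<re^{-T}$ we have $\log|B(t)|\ge10d-O(\eps d)$. For $|t|>\Lambda$ and small $\eps$,
\[
\log|B(t)|\ge-N|t|/\Lambda\ge-\alpha|t|/2\ge5d-\alpha|t| .
\]
Since $5>\pi^2/2$, \eqref{Blow} holds in all three ranges. Subtract \eqref{Blow} from \eqref{Bup} and rename $\eps$. \qed

\subsection{Proof of Lemma \ref{lower}}
Let $z=x/(1+x/L)$, so that $1/x=1/z-1/L$. If $1/z$ lies in the convex cone $\CC\setminus S_\Theta$, then so does $1/x$, and $\Re(1/x)\le-1/L$. Hence $x\notin\Delta_L$ implies $z\in S_\Theta$.

Put $\gamma=\pi/(2\Theta)$, and fix $\eps\in(0,\frac12)$ with $\arcsin\eps\le\theta-\theta_0$. With a large constant $T$, define
\[
b_d(x)=\Pi_{d/\gamma,I}(z^\gamma),\qquad I=[\gamma\log(2r)+T,\ \gamma\log(\eps L)-T].
\]
Off $\Delta_L$ we have $\Re z^\gamma>0$, so $|b_d|\le1$.

Let $\cC$ be the boundary of the image of $\{2r\le|z|\le\eps L,\ |\arg z|\le\theta_0\}$ under $x=z/(1-z/L)$. This image lies in $\Omega_{\theta,r}$, and $\cC$ has length $O(L)$. The curve encloses $d\log L+O(d)\sim d\log d$ zeros of $b_d$, all simple and positive.

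On $\arg z=\pm\theta_0$, (N2) gives
\[
\log|b_d|\ge\frac{\pi d}\gamma\Big(\gamma\theta_0-\frac\pi2\Big)-O(1)=-\pi d(\Theta-\theta_0)-O(1).
\]
On the two circular arcs, (N4) gives the same bound once $T$ is large enough. \qed

\end{document}
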